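\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}[1]{\mathrm{Diff}^{#1}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Periodic data do not determine diffeomorphism cocycles]{Periodic data do not determine diffeomorphism-valued cocycles, even measurably}
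\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every bi-Lipschitz hyperbolic homeomorphism, and for every closed manifold $N$ of dimension at least three, we construct a continuum of Lipschitz $\Diff\infty(N)$-cocycles with equal periodic data, no two of which admit a measurable transfer map into $\Homeo(N)$, for any non-atomic invariant measure. We also show that the domination needed to obtain a transfer map into $\Diff r(N)$ grows linearly with $r$. In particular, periodic data do not determine cohomology in $\Diff\infty(N)$ in any neighborhood of the trivial cocycle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $f$ be a homeomorphism of a compact metric space $M$ and let $\mathcal G$ be a topological group. A continuous map $\alpha^{(1)}\colon M\to\mathcal G$ generates a \emph{cocycle} $\alpha$ over $f$ through the rule $\alpha^{(n+1)}(x)=\alpha^{(1)}(f^nx)\,\alpha^{(n)}(x)$, $n\in\Z$. A \emph{transfer map} between two cocycles $\alpha$ and $\beta$ is a solution $P$ of
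\begin{equation}
\label{eq:cohom}
\alpha^{(1)}(x)=P(fx)\,\beta^{(1)}(x)\,P(x)^{-1},
\end{equation}
and the cocycles are \emph{cohomologous} if there is a continuous one. They have \emph{equal periodic data} if
\begin{equation}
\label{eq:POC}\tag{POC}
\alpha^{(n)}(p)=\beta^{(n)}(p),\quad\forall n\geq1,\ \forall p\in\Fix(f^n).
\end{equation}
A basic problem of non-commutative Liv\v sic theory asks whether, for hyperbolic $f$ and H\"older cocycles, \eqref{eq:POC} forces the existence of a transfer map.

When $\beta$ is trivial the problem is well understood. Liv\v sic \cite{Liv72} solved it for groups with a bi-invariant metric. For larger groups, the first results required the growth of the cocycle to be dominated by the hyperbolicity of $f$; see \cite{dlLW10}. That hypothesis turned out to be superfluous. It was removed by Kalinin \cite{Kal11} for matrices, by Kocsard and Potrie \cite{KP16} for diffeomorphisms in low dimension, and by Avila, Kocsard and Liu \cite{AKL18} for $\Diff r(N)$, where $r>1$ and $N$ is any closed manifold.

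For two arbitrary cocycles, positive answers were given by Parry \cite{Par99} for compact groups, by Schmidt \cite{Sch99} under bounded distortion, and by Backes \cite{Bac15} and Sadovskaya \cite{Sad15} for fiber bunched matrix cocycles. Kalinin and Sadovskaya \cite{KS26} treat matrix cocycles with narrow periodic data, which covers the case where $\beta$ is constant. For diffeomorphism groups, Backes and Kocsard \cite{BK16} proved that two $(2r-1)$-dominated $\Diff r(N)$-cocycles with equal periodic data have a H\"older transfer map into $\Diff{r-4}(N)$, whose values lie in $\Diff{r-1}(N)$. There is a version for Lipschitz homeomorphisms by Cantarino and Freijo \cite{CF25}. Recently Sadovskaya \cite{Sad26} reduced the loss of regularity and allowed suitably conjugate periodic data. These three results all assume domination, and in \cite{BK16,Sad26} the assumption becomes stronger as $r$ increases. On the negative side, it is known that \emph{conjugate} periodic data do not suffice \cite{Sad13}.

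The history of the coboundary problem suggests two questions. Can domination be dropped, at least if one only asks for a measurable transfer map with values in $\Homeo(N)$? And does a fixed amount of domination, or closeness to the identity, give a transfer map which is as smooth along $N$ as the cocycles are? We answer both questions in the negative, over every hyperbolic base and in every fiber dimension at least three.

The results are stated in \S\ref{sec:main-results}, and Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:markers} we build some auxiliary functions on $M$, from which the cocycles are assembled in Section~\ref{sec:cocycles}. Section~\ref{sec:ruling-out} proves that they have no transfer map. Section~\ref{sec:affine}, which is independent of the others, contains an affine example.

\subsection{Main results}
\label{sec:main-results}

The terms used below are defined in Section~\ref{sec:prelim}.

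\begin{theorem}
\label{thm:main-1}
Let $f$ be a bi-Lipschitz hyperbolic homeomorphism of a compact metric space $M$, and let $N$ be a closed manifold with $\dim N\geq3$. There is a family $\alpha_\xi$, $\xi\in\{0,1\}^\N$, of Lipschitz $\Diff\infty(N)$-cocycles over $f$ such that:
\begin{enumerate}
\item all the $\alpha_\xi$ have equal periodic data;
\item if $\xi\neq\xi'$ and $\mu$ is any non-atomic $f$-invariant probability measure, there is no $\mu$-measurable transfer map $P\colon M\to\Homeo(N)$ between $\alpha_\xi$ and $\alpha_{\xi'}$.
\end{enumerate}
If $f$ is an Anosov diffeomorphism of class $C^\nu$, $\nu\in\N$, the maps $(x,w)\mapsto\alpha_\xi^{(1)}(x)(w)$ can be taken of class $C^\nu$.
\end{theorem}

On a suitable $5$-manifold the cocycles can also be made volume preserving; see Remark~\ref{rem:volume}. The same construction answers the second question.

\begin{theorem}
\label{thm:main-2}
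Let $f$ and $N$ be as in Theorem~\ref{thm:main-1}. There is $c>0$ such that for every integer $r\geq2$ there is a family $\alpha_\xi$, $\xi\in\{0,1\}^\N$, of $(cr)$-dominated Lipschitz $\Diff\infty(N)$-cocycles over $f$ such that:
\begin{enumerate}
\item all the $\alpha_\xi$ have equal periodic data;
\item if $\xi\neq\xi'$ and $\mu$ is any non-atomic $f$-invariant probability measure, there is no $\mu$-measurable transfer map $P\colon M\to\Diff r(N)$ between $\alpha_\xi$ and $\alpha_{\xi'}$.
\end{enumerate}
As $r\to\infty$ these cocycles converge to the trivial one, uniformly in $\xi$. Over a $C^\nu$ Anosov diffeomorphism they can be taken of class $C^\nu$, with $c$ depending also on $\nu$.
\end{theorem}

For transitive $f$, the theorem of \cite{BK16} applied with $r+4$ in place of $r$ gives a H\"older transfer map into $\Diff r(N)$ under $(2r+7)$-domination. So Theorem~\ref{thm:main-2} shows that their hypothesis is optimal up to a constant factor in the exponent. It also shows that the $\Diff\infty(N)$ analogue of their theorem is false under any fixed domination condition.

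Our last result concerns continuous transfer maps only, but the example is real analytic and one of the cocycles is constant. For matrix cocycles this cannot happen, by \cite[Theorem 1.3]{KS26}.

\begin{theorem}
\label{thm:main-3}
Let $f$ be the automorphism of $\T^2$ given by $F=\left(\begin{smallmatrix}3&2\\2&1\end{smallmatrix}\right)$. The cocycles of affine maps of $\T^2$ generated by
\[
\alpha^{(1)}(x)(w)=F^{-1}w+2x,\qquad \beta^{(1)}(x)(w)=F^{-1}w
\]
have equal periodic data and are $t$-dominated for every $t<1$, but there is no continuous transfer map $P\colon\T^2\to\Homeo(\T^2)$ between them.
\end{theorem}

Let us describe the idea behind the first two theorems. An open subset of $N$ is filled with invariant tori. On each of them one coordinate is a clock, which rotates at a speed $s$ depending on the torus. The other coordinate is contracted during one part of each turn of the clock and expanded back during another. When $s\approx1/q$, this amplifies perturbations exponentially in $q$.

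On such tori we introduce two exponentially small perturbations that do not commute. The first is carried once around the clock and then removed. The second is a coboundary, so it does not affect the periodic data. We arrange that along each orbit of $f$ they are never present at the same time, and this keeps the cocycle smooth. The transfer map, however, contains their amplified commutator. Polynomially many tori for each $q$ suffice to make this happen along every non-periodic orbit, and the transfer map then fails to extend to the tori with $s=0$.

Writing a convergent sequence of systems in terms of divergent conjugacies goes back to Anosov and Katok \cite{AK70}. Exponential amplification of H\"older-small perturbations underlies the discontinuity example of Bocker and Viana \cite{BV17}. Our method does not decide whether Theorems~\ref{thm:main-1} and~\ref{thm:main-2} hold when $\dim N\leq2$, or with $\nu=\infty$.

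\section{Preliminaries and notations}
\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $\T=\R/\Z$. Functions on $\T$ are described on the fundamental domain $[-1/2,1/2]$.

\subsection{Hyperbolic homeomorphisms}

Let $W^s_\eps(x)$ be the set of $x'\in M$ with $d(f^nx,f^nx')\leq\eps$ for all $n\geq0$, and define $W^u_\eps(x)$ likewise with $n\leq0$. We use the same notion of hyperbolicity as \cite{BK16}.

\begin{definition}
\label{def:hyp}
The homeomorphism $f$ is \emph{hyperbolic} if there are $C_1,\eps_0,\eps_1>0$ and $\lambda\in(0,1)$ with the following properties.
\begin{itemize}
\item[(h1)] For all $x\in M$ and $n\geq0$, the restrictions of $f^n$ to $W^s_{\eps_0}(x)$ and of $f^{-n}$ to $W^u_{\eps_0}(x)$ are $C_1\lambda^n$-Lipschitz.
\item[(h2)] For $d(x,x')\leq\eps_1$, the set $W^s_{\eps_0}(x)\cap W^u_{\eps_0}(x')$ is a single point $[x,x']$, which is a continuous function of $(x,x')$.
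\end{itemize}
\end{definition}

From now on $f$ is hyperbolic and bi-Lipschitz, and $\Lambda\geq2$ is a Lipschitz constant for $f$ and $f^{-1}$. Anosov diffeomorphisms, basic sets and subshifts of finite type are examples. Hyperbolicity enters only through the following standard fact.

\begin{lemma}
\label{lem:expansive}
The map $f$ is expansive, and there is $C>0$ such that for all $\delta\in(0,1/2)$ the space $M$ has a $\delta$-dense subset with at most $\delta^{-C}$ points.
\end{lemma}

\begin{proof}
Take $c_0\in(0,\eps_1)$ such that $[x,x']$ is within $\eps_0/\Lambda$ of $x$ and of $x'$ whenever $d(x,x')\leq c_0$. Suppose $d(f^ix,f^ix')\leq c_0$ for $\abs i\leq n$. By induction, uniqueness in (h2) gives $f^i[x,x']=[f^ix,f^ix']$ for $\abs i\leq n$. Then (h1), used at the times $\pm n$, gives $d(x,x')\leq2C_1\eps_0\lambda^n$. So $c_0$ is an expansivity constant. Moreover, if $\mathcal U$ is a finite cover of $M$ by sets of diameter at most $c_0$, the cover $\bigvee_{\abs i\leq n}f^{-i}\mathcal U$ has at most $(\#\mathcal U)^{2n+1}$ members, each of diameter at most $2C_1\eps_0\lambda^n$.
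\end{proof}

In particular $f$ has only countably many periodic points. The next lemma is a metric form of the periodicity argument of Fine and Wilf \cite{FW65}. Put
\[
\delta_q:=\Lambda^{-55q},
\]
and call a pair $(x_1,x_2)\in M^2$ \emph{$q$-separated} if $d(x_2,f^ix_1)\geq\delta_q$ for all $\abs i\leq6q$.

\begin{lemma}
\label{lem:separated}
If $x$ is not periodic, there are infinitely many $q$ such that $(f^kx,f^{k+7q}x)$ is $q$-separated for every $0\leq k<7q$.
\end{lemma}

\begin{proof}
We claim that for infinitely many $n$,
\begin{equation}
\label{eq:no-return}
d(x,f^jx)\geq\Lambda^{-3n},\quad\text{for all }1\leq j\leq n.
\end{equation}
Otherwise, for every $n\geq n_0$ there is $j_n\in[1,n]$ with $d(x,f^{j_n}x)<\Lambda^{-3n}$, and we may take $n_0$ as large as we like. Put $j=j_{n_0}$ and $e_i=d(f^ix,f^{i+j}x)$. Then $e_i\leq\Lambda^{-2n_0}$ for $\abs i\leq n_0$. If $n\geq n_0$ and $i=\pm(n+1)$, the index $i'=i\mp j_n$ satisfies $\abs{i'}\leq n$, and
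\[
e_i\leq e_{i'}+d(f^ix,f^{i'}x)+d(f^{i+j}x,f^{i'+j}x)\leq e_{i'}+2\Lambda^{2n+1}\Lambda^{-3n}.
\]
Hence $\sup_ie_i\leq\Lambda^{-2n_0}+2\sum_{n\geq n_0}\Lambda^{1-n}$. For large $n_0$, expansivity gives $f^jx=x$, a contradiction.

Let $n$ be large and satisfy \eqref{eq:no-return}, and put $q=\lfloor n/13\rfloor$, so that $13q\leq n\leq14q$. For $0\leq k<7q$ and $\abs i\leq6q$ we get
\[
d(f^{k+7q}x,f^{k+i}x)\geq\Lambda^{-13q}\,d(f^{7q-i}x,x)\geq\Lambda^{-13q-42q}=\delta_q.\qedhere
\]
\end{proof}

\subsection{Diffeomorphism groups and measurable transfer maps}

We fix a Riemannian metric on $N$ and write $\Diff0(N)=\Homeo(N)$. For each integer $r\geq0$, the $C^r$ topology makes $\Diff r(N)$ a Polish group. Given an $f$-invariant Borel probability measure $\mu$, a \emph{$\mu$-measurable transfer map} is a measurable map $P\colon M\to\Diff r(N)$ which satisfies \eqref{eq:cohom} for $\mu$-almost every $x$.

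\subsection{Lipschitz cocycles and domination}

A $\Diff\infty(N)$-cocycle $\alpha$ is \emph{Lipschitz} if $x\mapsto\alpha^{(1)}(x)^{\pm1}$ are Lipschitz for the $C^j$ distance, for every $j$. Such a cocycle is H\"older with every exponent in $(0,1]$, as a cocycle in any $\Diff j(N)$. A sequence of Lipschitz cocycles \emph{converges to the trivial cocycle} if, for every $j$, these Lipschitz constants and the $C^j$ distances to $\Id$ tend to zero. Following \cite{BK16}, we set
\[
\rho(\alpha):=\max_{x\in M}\max\big\{\norm{D\alpha^{(1)}(x)}_{C^0},\norm{D(\alpha^{(1)}(x)^{-1})}_{C^0}\big\},
\]
and call a Lipschitz cocycle \emph{$t$-dominated} if $\rho(\alpha)^t\lambda<1$.

To treat the two kinds of base together, we let $\cB$ denote either the Banach space of Lipschitz functions on $M$ or, if $f$ is a $C^\nu$ Anosov diffeomorphism, the space $C^\nu(M)$. In the first case we set $\nu=1$. We use three elementary properties of the norm $\norm\cdot$ of $\cB$, which hold with a constant $C$ depending only on $f$ and $\cB$.
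\begin{itemize}
\item[(b1)] $\norm{\phi\circ f^i}\leq C^{\abs i}\norm\phi$ for all $i\in\Z$.
\item[(b2)] $\norm{\Theta\circ\phi}\leq C\norm\Theta_{C^\nu(\R)}(1+\norm\phi)^\nu$ for smooth $\Theta\colon\R\to\R$.
\item[(b3)] For $p\in M$ and small $\delta>0$, there is a function of norm at most $C\delta^{-\nu}$ which equals $1$ where $d(\cdot,p)\leq\delta/4$ and $0$ where $d(\cdot,p)\geq\delta/2$.
\end{itemize}

\section{Constructing Markers}
\label{sec:markers}

We need functions on $M$ which tell two given orbit segments apart and are constant along each of them. This is in the spirit of Krieger's marker lemma \cite{Kri82}, but here two quantitative features are essential: the norms must be at most exponential in the length of the segments, and polynomially many functions must serve all pairs of segments.

\begin{proposition}
\label{pro:markers}
There is $C_0>0$ such that for all large $q$ there are functions $\psi_{q,j},g_{q,j}\in\cB$, $1\leq j\leq q^4$, with the following properties.
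\begin{itemize}
\item[(a)] $\norm{\psi_{q,j}\circ f^i}\leq e^{C_0q}$ and $\norm{g_{q,j}\circ f^i}\leq e^{C_0q}$ for $\abs i\leq q$.
\item[(b)] If $\psi_{q,j}(fx)\neq\psi_{q,j}(x)$, then $g_{q,j}(f^ix)=0$ for all $\abs i\leq q$.
\item[(c)] For every $q$-separated pair $(x_1,x_2)$ there is $j$ such that $\psi_{q,j}(x_1)=0$, $\psi_{q,j}(x_2)=1$, and $g_{q,j}(f^ix_1)=g_{q,j}(f^ix_2)=1$ for all $\abs i\leq q$.
\end{itemize}
\end{proposition}

Fix a smooth function $\theta\colon\R\to[0,1]$ which equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. In this section the implied constants depend only on $f$, $\cB$ and $\theta$. The main step is a random hashing argument.

\begin{lemma}
\label{lem:hash}
For all large $q$ there are functions $\phi_j\colon M\to[0,1]$, $1\leq j\leq q^4$, of norm $e^{O(q)}$, with the following property. If $p_0,\dots,p_{13q}\in M$ and $d(p_0,p_i)\geq\delta_q$ for all $i\geq1$, then there is $j$ such that $\phi_j(p_0)=1$ and $\phi_j(p_i)=0$ for all $i\geq1$.
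\end{lemma}

\begin{proof}
Write $\delta=\delta_q$ and $\eps=1/(1000q)$. By Lemma~\ref{lem:expansive} there is a $\delta/4$-dense set $Z\subset M$ with $e^{O(q)}$ points. For $p\in Z$ let $B_p$ be the function given by (b3), and put
\[
h=\sum_{p\in Z}X_pB_p,
\]
where the $X_p$ are independent random variables, uniform on $[0,1]$. There is a deterministic number $R=e^{O(q)}$ which bounds both $\norm h$ and the Lipschitz constant of $h$.

Suppose $d(x,x')\geq3\delta/4$, and pick $p,p'\in Z$ within $\delta/4$ of $x$ and $x'$ respectively. Then $B_p(x)=B_{p'}(x')=1$ and $B_p(x')=B_{p'}(x)=0$. Conditioning on all the variables other than $X_p$ and $X_{p'}$, we see that $h(x)$ and $h(x')$ are independent and uniform modulo $1$.

Call a tuple $(p_0,\dots,p_{13q})$ \emph{admissible} if $d(p_0,p_i)\geq3\delta/4$ for all $i\geq1$. For an admissible tuple, the event
\begin{equation}
\label{eq:event}
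\dist(h(p_0),\Z)\leq\eps\quad\text{and}\quad\dist(h(p_i),\Z)>4\eps\ \text{ for all }i\geq1
\end{equation}
therefore has probability at least $2\eps(1-13q\cdot8\eps)\geq\eps$.

Let $Z'$ be a $\min\{\delta/8,\eps/R\}$-dense set with $e^{O(q)}$ points. There are $e^{O(q^2)}$ admissible tuples with entries in $Z'$. Take $q^4$ independent copies $h_j$ of $h$. For a given admissible tuple, the probability that \eqref{eq:event} fails for every $h_j$ is at most $e^{-q^3/1000}$. So for large $q$ we can fix $h_1,\dots,h_{q^4}$ such that every admissible tuple in $Z'$ satisfies \eqref{eq:event} for some $h_j$.

A tuple as in the statement is approximated by an admissible tuple in $Z'$. Hence there is $j$ with $\dist(h_j(p_0),\Z)\leq2\eps$ and $\dist(h_j(p_i),\Z)>3\eps$ for $i\geq1$. We put $\phi_j=\Theta\circ h_j$, where $\Theta(\tau)=\theta(3-\dist(\tau,\Z)/\eps)$. The function $\Theta$ is smooth, with $C^\nu$ norm $O(q^\nu)$, so (b2) gives $\norm{\phi_j}\leq e^{O(q)}$.
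\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:markers}]
For each $j$, put $\kappa=\sum_{\abs i\leq3q}\phi_j\circ f^i$, and define $\psi_{q,j}=\theta\circ\kappa$ and
\[
g_{q,j}=\theta\Big(1-\sum_{\abs i\leq q+1}\theta(3\kappa\circ f^i)\Big)+\theta\Big(1-\sum_{\abs i\leq q+1}\theta(3-3\kappa\circ f^i)\Big).
\]
Property (a) follows from (b1) and (b2).

If the first term of $g_{q,j}$ is nonzero at $x$, then $\kappa(f^ix)<2/9$ for all $\abs i\leq q+1$. If the second is nonzero, then $\kappa(f^ix)>7/9$ for all these $i$. In both cases $\psi_{q,j}$ is constant on $\{f^ix:\abs i\leq q+1\}$. This gives (b).

Let $(x_1,x_2)$ be $q$-separated. Lemma~\ref{lem:hash} gives $j$ with $\phi_j(x_2)=1$ and $\phi_j(f^ix_1)=0$ for $\abs i\leq6q$. Then $\kappa(f^ix_1)=0$ and $\kappa(f^ix_2)\geq1$ for $\abs i\leq3q$. Thus, for $\abs i\leq q$, the two terms of $g_{q,j}$ equal $1$ and $0$ at $f^ix_1$, and $0$ and $1$ at $f^ix_2$. This gives (c).
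\end{proof}

\section{Constructing the Cocycles}
\label{sec:cocycles}

The construction depends on an integer $m\geq2$. We will take $m=2$ for Theorem~\ref{thm:main-1} and $m=r$ for Theorem~\ref{thm:main-2}. With $C_0$ from Proposition~\ref{pro:markers}, put
\[
L:=C_0+1,\qquad\eps_q:=e^{-Lq}\quad(q\geq2),\qquad K:=\frac{2L}{m-1}.
\]

\subsection{Coordinates on the fiber}

Let $S=\R\cup\{\infty\}$ be the projective line. We use two flows on $S$, both fixing $0$. The first is $D^\tau(z)=e^\tau z$. The second, $V^\tau$, is generated by a smooth vector field equal to $z^m\partial_z$ near $0$, so that
\[
V^\tau(z)=z+\tau z^m+O(z^{m+1}).
\]
When $m=2$ we take $V^\tau(z)=z/(1-\tau z)$.

Let $E=\R^{\dim N-2}$. A two-torus embeds in $\R^{\dim N}$ with trivial normal bundle, so we may regard $E\times\T\times S$ as an open subset of $N$, with coordinates $(b,y,z)$. Put
\[
U:=\{\abs b<2\}\times\T\times S.
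\]
Choose, independently of $m$, a smooth function $\omega_1\colon E\to\R$ such that:
\begin{itemize}
\item $\omega_1>0$ for $\abs b<1$, $\omega_1<0$ for $1<\abs b<2$, and $\omega_1=0$ for $\abs b\geq2$;
\item $\omega_1(b)=1-\abs b$ near the unit sphere;
\item $\omega_1$ is not constant on any nonempty open subset of $\{\abs b<2\}$;
\item $\max\omega_1>\abs{\min\omega_1}$.
\end{itemize}
The speed of the clock $y$ will be $\omega:=\omega_1/m$. We also view $\omega$ as a function on $N$ which vanishes outside $U$.

Fix, again independently of $m$, smooth functions $\chi$ on $E$, $G_1$ and $\eta$ on $\T$, and $\zeta$ on $\R$, such that:
\begin{itemize}
\item $\chi=1$ for $\abs b\leq1$, and $\chi=0$ for $\abs b\geq3/2$;
\item $G_1=1$ for $\abs y\leq1/8$, and $G_1=0$ for $\abs y\geq1/4$;
\item $\eta=1$ for $\abs y\leq3/8$, and $\eta=0$ for $\abs y\geq7/16$;
\item $\zeta$ is supported in $(-1,1)$, and $\sum_{i\in\Z}\zeta(\tau-i)=1$ for all $\tau$.
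\end{itemize}
Put $G=KG_1$. We will use the following observation twice.
\begin{equation}
\label{eq:dichotomy}
\begin{gathered}
\text{If $0\leq\sigma\leq1/8$ and $\abs y\leq1/2$, then either $G(y)=G(y+\sigma)=0$,}\\
\text{or both $y$ and $y+\sigma$ lie in $[-3/8,3/8]$.}
\end{gathered}
\end{equation}
Finally, define the smooth function
\[
a(b,y):=-\chi(b)\int_0^1G'\big(y+\tau\omega(b)\big)\,d\tau.
\]
Where $\omega(b)=s>0$, we have $a(b,y)=(G(y)-G(y+s))/s$.

\subsection{Definition of the cocycles}

Let $q_0\geq16$ be so large that Proposition~\ref{pro:markers} holds for all $q\geq q_0$. The open intervals $(1/q,1/q+1/q^3)$, $q\geq q_0$, are pairwise disjoint and contain no reciprocal of an integer. Divide the $q$-th one into $q^5$ open intervals of length $q^{-8}$, labeled
\[
I_{q,j,l},\qquad1\leq j\leq q^4,\quad1\leq l\leq q.
\]
For each such interval $I$, let $s_I$ be its midpoint. Let $\chi_I$ be a rescaled copy of a fixed bump function, compactly supported in $I$, with $\chi_I(s_I)=1$.

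Let $\xi=(\xi_l)\in\{0,1\}^\N$. For $x\in M$, $s\in I=I_{q,j,l}$ and $\abs y\leq1/2$, define
\begin{align*}
u(x,s,y)&:=\eps_q\,\chi_I(s)\,\eta(y)\sum_{i\in\Z}\zeta\Big(\frac ys-i\Big)\,g_{q,j}(f^{-i}x),\\
\Psi_\xi(x,s)&:=\xi_l\,\eps_q\,\chi_I(s)\,\psi_{q,j}(x).
\end{align*}
Set both functions equal to zero for all other $s\in\R$. Only indices with $\abs i<q/2+1$ contribute to the sum, and the factor $\eta$ makes $u$ a smooth function of $y\in\T$. Put
\begin{align*}
v(x,s,y)&:=u(fx,s,y+s)-u(x,s,y),\\
\Phi_\xi(x,s)&:=\Psi_\xi(fx,s)-\Psi_\xi(x,s).
\end{align*}
We define $\alpha_\xi^{(1)}(x)$ to be the identity outside $U$, and on $U$ we set
\begin{equation}
\label{eq:def}
\alpha_\xi^{(1)}(x)(b,y,z):=\Big(b,\ y+s,\ D^{a(b,y)+\Phi_\xi(x,s)}\,V^{v(x,s,y)}(z)\Big),\qquad s=\omega(b).
\end{equation}

\begin{lemma}
\label{lem:regularity}
Each $\alpha_\xi$ is a Lipschitz $\Diff\infty(N)$-cocycle, and it is of class $C^\nu$ if $\cB=C^\nu(M)$. If $q_0=q_0(m)$ is chosen large enough, then $\rho(\alpha_\xi)\leq e^{C/m}$ with $C$ independent of $m$ and $\xi$, and $\alpha_\xi$ converges to the trivial cocycle as $m\to\infty$, uniformly in $\xi$.
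\end{lemma}

\begin{proof}
Regard $v$ and $\Phi_\xi$ as $\cB$-valued functions of $(s,y)$. On the $q$-th interval, each derivative in $s$ or $y$ costs at most a fixed power of $q$. By Proposition~\ref{pro:markers}(a), their derivatives of order $n$ there have norm at most
\[
C_n\,q^{C_n}\eps_q\,e^{C_0q}=C_n\,q^{C_n}e^{-q}.
\]
So $v$ and $\Phi_\xi$ are $C^\infty$ maps $\R\times\T\to\cB$, flat along $s=0$. They tend to zero in the $C^\infty$ topology as $q_0\to\infty$, uniformly in $\xi$.

Formula \eqref{eq:def} is triangular in $(b,y,z)$, so it defines a diffeomorphism of $E\times\T\times S$ with an explicit inverse. This diffeomorphism is the identity where $\abs b\geq2$. The first assertion follows.

If $v$ and $\Phi_\xi$ are replaced by zero, \eqref{eq:def} becomes a constant cocycle. For each $n$, its generator and the inverse are $O(1/m)$-close to the identity in $C^n$, because $\omega$ and $a$ are $O(1/m)$ in $C^n$. Choosing $q_0(m)$ so large that $v$ and $\Phi_\xi$ contribute at most $1/m$ to the $C^m$ distances and Lipschitz constants gives the remaining assertions.
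\end{proof}

\subsection{Computing the periodic data}

The next lemma shows that over each interval $I$ the cocycle telescopes.

\begin{lemma}
\label{lem:iterates}
Suppose $s=\omega(b)$ lies in $I_{q,j,l}$. For all $n\geq1$ we have $\alpha_\xi^{(n)}(x)(b,y,z)=(b,y+ns,A_n(z))$, where
\begin{equation}
\label{eq:iterates}
A_n=D^{-G(y+ns)/s}\,V^{u(f^nx,s,y+ns)}\,D^{\Psi_\xi(f^nx,s)-\Psi_\xi(x,s)}\,V^{-u(x,s,y)}\,D^{G(y)/s}.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is $T(f^nx,y+ns)\,T(x,y)^{-1}$, where
\[
T(x,y)=D^{-G(y)/s}\,V^{u(x,s,y)}\,D^{\Psi_\xi(x,s)}.
\]
So it suffices to treat $n=1$. Write $u=u(x,s,y)$, $u'=u(fx,s,y+s)$ and $\Phi=\Phi_\xi(x,s)$. We must check that
\begin{equation}
\label{eq:one-step}
D^{-G(y+s)/s}\,V^{u'}D^{\Phi}\,V^{-u}\,D^{G(y)/s}=D^{(G(y)-G(y+s))/s+\Phi}\,V^{u'-u}.
\end{equation}
If $\Phi\neq0$, then $\psi_{q,j}(fx)\neq\psi_{q,j}(x)$. Proposition~\ref{pro:markers}(b) gives $u=u'=0$, and \eqref{eq:one-step} holds.

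Suppose $\Phi=0$, and apply \eqref{eq:dichotomy} with $\sigma=s$. If $G(y)=G(y+s)=0$, both sides equal $V^{u'-u}$. Otherwise $y$ and $y+s$ lie in $[-3/8,3/8]$, where $\eta=1$. Shifting the index $i$ in the definition of $u$ then gives $u'=u$, and \eqref{eq:one-step} holds again.
\end{proof}

\begin{proposition}
\label{pro:periodic}
All the cocycles $\alpha_\xi$ have equal periodic data.
\end{proposition}

\begin{proof}
The cocycles preserve $\omega$. Where $\omega$ lies in none of the intervals $I_{q,j,l}$, they all coincide. Where it lies in one of them, $\xi$ enters \eqref{eq:iterates} only through the middle factor, which is the identity if $f^nx=x$.
\end{proof}

\subsection{Comparing the cocycles along a non-periodic segment}

Let $\Sigma=\{\abs b=1\}\times\T\times S$. For small $s\geq0$, the level set $\{\omega=s\}\cap U$ is $\{\abs b=1-ms\}\times\T\times S$, and we identify it with $\Sigma$ by rescaling $b$. If $Q\in\Diff r(N)$ preserves $U$ and $\omega$, its restriction to this level is an element $Q|_s$ of $\Diff r(\Sigma)$. The map $(Q,s)\mapsto Q|_s$ is continuous, and it is a homomorphism in $Q$.

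For the rest of this section and the next one we assume that
\begin{equation}
\label{eq:rm}
r=m,\qquad\text{or}\qquad r=0\text{ and }m=2.
\end{equation}

\begin{lemma}
\label{lem:blocks}
Fix $l\in\N$ and $\xi\in\{0,1\}^\N$. Let $q$ run through an infinite set of integers greater than $\max\{q_0,l\}$, and let $x_q\in M$ be points such that $(x_q,f^{7q}x_q)$ is $q$-separated. There are numbers $s_q\to0$, independent of $\xi$, such that:
\begin{enumerate}
\item $\alpha_\xi^{(7q)}(x_q)|_{1/q}=\Id$;
\item if $\xi_l=0$, then $\alpha_\xi^{(7q)}(x_q)|_{s_q}\to\Id$ in the $C^\infty$ topology;
\item if $\xi_l=1$, then no subsequence of $\alpha_\xi^{(7q)}(x_q)|_{s_q}$ tends to $\Id$ in $\Diff r(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $s=1/q$ the functions $v$ and $\Phi_\xi$ vanish. After $7q$ steps the coordinate $y$ is back at its initial value and the exponents $a$ add up to zero. This proves (1).

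Let $j$ be given by Proposition~\ref{pro:markers}(c) for the pair $(x_q,f^{7q}x_q)$, and let $s=s_q$ be the midpoint of $I_{q,j,l}$. Write $\eps=\eps_q$ and $\sigma=7qs-7$. Then
\[
0<\sigma<7/q^2\qquad\text{and}\qquad q-1/q<1/s<q.
\]
At both points of the pair we have $u(\cdot,s,y)=\eps\eta(y)$ for all $y$. By Lemma~\ref{lem:iterates}, the map $\alpha_\xi^{(7q)}(x_q)|_s$ sends $(b,y,z)$ to $(b,y+\sigma,A_y(z))$, where
\[
A_y=D^{-G(y+\sigma)/s}\,V^{\eps\eta(y+\sigma)}\,D^{\xi_l\eps}\,V^{-\eps\eta(y)}\,D^{G(y)/s}.
\]

If $\xi_l=0$, then \eqref{eq:dichotomy} gives
\[
A_y=D^{(G(y)-G(y+\sigma))/s}\,V^{\eps(\eta(y+\sigma)-\eta(y))}.
\]
Both exponents tend to zero in $C^\infty(\T)$, since $\sigma/s<7/q$. This proves (2).

If $\xi_l=1$, we look at $y=0$. There $A_0=D^{-K/s}\,V^\eps D^\eps V^{-\eps}\,D^{K/s}$, and therefore
\[
A_0(z)=e^\eps z+c_qz^m+O(z^{m+1}),\qquad c_q=\eps\,(e^{m\eps}-e^\eps)\,e^{(m-1)K/s}.
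\]
We have $\eps^2e^{(m-1)K/s}=e^{2L(1/s-q)}\to1$, so $c_q\to m-1\neq0$. This proves (3) when $r=m$. When $m=2$, the map $A_0$ is a M\"obius transformation, so it is determined by its $2$-jet at $0$. It then converges uniformly to $V^1\neq\Id$, which proves (3) for $r=0$.
\end{proof}

\section{Ruling Out Transfer Maps}
\label{sec:ruling-out}

Fix $\xi\neq\xi'$ and write $\alpha=\alpha_\xi$, $\beta=\alpha_{\xi'}$. Given $x\in M$ and $P_0\in\Diff r(N)$, put
\begin{equation}
\label{eq:Pk}
P_k:=\alpha^{(k)}(x)\circ P_0\circ\beta^{(k)}(x)^{-1},\qquad k\geq0.
\end{equation}
These are the values that a transfer map with $P(x)=P_0$ must take along the orbit of $x$. Both main theorems come from the following statement, in which no measure appears.

\begin{proposition}
\label{pro:escape}
If $x$ is not periodic, then for every $P_0\in\Diff r(N)$ and every compact set $\cK\subset\Diff r(N)$, the set $\{k\geq0:P_k\in\cK\}$ has lower density at most $1/2$.
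\end{proposition}

A priori $P_0$ need not respect our coordinates. We first show that it must preserve the speed of the clock.

\begin{lemma}
\label{lem:levels}
If $(P_k)$ has a subsequence which converges in $\Homeo(N)$, then every $P_k$ preserves $U$ and $\omega$.
\end{lemma}

\begin{proof}
Since $\alpha$ and $\beta$ preserve $U$ and $\omega$, it is enough to treat $P_0$. Below, $k\to\infty$ along the subsequence, whose limit we call $Q$.

Identify $S$ with $\R/\Z$. For a path $\gamma$ in $U$, let $Y(\gamma)\in\R$ and $Z(\gamma)\in\R$ be the increments along $\gamma$ of continuous lifts of the coordinates $y$ and $z$. If $\gamma$ goes from $w$ to $w'$, then
\begin{equation}
\label{eq:winding}
\begin{split}
&Y\big(\alpha^{(k)}(x)\gamma\big)=Y(\gamma)+k\big(\omega(w')-\omega(w)\big),\\
&\big|Z\big(\alpha^{(k)}(x)\gamma\big)-Z(\gamma)\big|\leq2,
\end{split}
\end{equation}
and the same holds for $\beta$. The second line is true because the maps acting on $z$ preserve orientation and fix $0$. Their lifts fixing the preimages of $0$ depend continuously on $(b,y)$ and move points by less than $1$. For $R<2$ let $U_R=\{\abs b\leq R\}\times\T\times S$. This compact set is invariant under both cocycles.

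\emph{Step 1: $P_0(U)=U$.} Suppose $P_0(w)\in U$ for some $w\notin U$. Since $N\setminus\overline U$ is dense in $N\setminus U$, we may assume $w\notin\overline U$. Choose $R<2$ with $P_0(w)$ in the interior of $U_R$. Let $O$ be a small open ball around $w$, disjoint from $U$, with $P_0(O)\subset U_R$.

The cocycle $\beta$ is trivial on $O$, so $P_k(O)=\alpha^{(k)}(x)(P_0(O))$. The function $\omega$ is not constant on the connected open set $P_0(O)$. By \eqref{eq:winding}, for large $k$ the coordinate $y$ takes every value on $P_k(O)\subset U_R$. So the diameter of $P_k(O)$, and hence that of $Q(O)$, is bounded below by a positive constant depending only on $R$. This is absurd if $O$ is small enough.

Thus $P_0(N\setminus U)\subset N\setminus U$. Exchanging $\alpha$ and $\beta$ gives the same for $P_0^{-1}$. Therefore $P_0$ preserves $U$, and so do all the $P_k$. Since $P_k^{\pm1}\to Q^{\pm1}$ and $N\setminus U$ is closed, $Q$ preserves $U$ as well.

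\emph{Step 2: $\omega\circ P_0=\omega$.} The map $y\circ Q\colon U\to\T$ is homotopic to $(b,y,z)\mapsto ny+n'z$ for some integers $n,n'$. Fix $R<2$. For large $k$ the maps $y\circ P_k$ and $y\circ Q$ are within $1/4$ of each other on $U_R$. Hence
\[
Y(P_k\gamma)=nY(\gamma)+n'Z(\gamma)+O(1),
\]
uniformly in large $k$ and in all paths $\gamma$ in $U_R$.

Now fix a path $\gamma$ in $U_R$ from $w$ to $w'$, and apply $Y$ to the identity $\alpha^{(k)}(x)P_0\gamma=P_k\beta^{(k)}(x)\gamma$. By \eqref{eq:winding},
\[
k\big(\omega(P_0w')-\omega(P_0w)\big)=nk\big(\omega(w')-\omega(w)\big)+O(1).
\]
So $\omega\circ P_0-n\omega$ is constant on $U$. Both terms vanish on $\partial U$, so the constant is zero. Multiplication by $n$ therefore maps $\omega(U)=[\min\omega,\max\omega]$ onto itself. As $\max\omega>\abs{\min\omega}$, we get $n=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:escape}]
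Exchanging $\alpha$ and $\beta$ replaces $P_k$ by $P_k^{-1}$. So we may assume that $\xi_l=0$ and $\xi'_l=1$ for some $l$.

Suppose that $J=\{k\geq0:P_k\in\cK\}$ has lower density greater than $1/2$. By Lemma~\ref{lem:levels}, every $P_k$ preserves $U$ and $\omega$. For all large $q$ the set $J\cap[0,14q)$ has more than $7q$ elements, so there is $k_q\in[0,7q)$ such that $k_q$ and $k_q+7q$ both belong to $J$.

Let $q$ run through the infinite set given by Lemma~\ref{lem:separated}, and put
\[
x_q=f^{k_q}x,\qquad Q_q=P_{k_q},\qquad Q_q'=P_{k_q+7q}.
\]
The pair $(x_q,f^{7q}x_q)$ is $q$-separated, so Lemma~\ref{lem:blocks} applies. Passing to a subsequence, we may assume that $Q_q\to Q$ and $Q_q'\to Q'$ in $\Diff r(N)$. The limits preserve $U$ and $\omega$. By \eqref{eq:Pk},
\begin{equation}
\label{eq:block}
\beta^{(7q)}(x_q)=(Q'_q)^{-1}\circ\alpha^{(7q)}(x_q)\circ Q_q.
\end{equation}

Restrict \eqref{eq:block} first to the level $1/q$. By Lemma~\ref{lem:blocks}(1) we have $Q_q|_{1/q}=Q'_q|_{1/q}$, and in the limit $Q|_0=Q'|_0$.

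Now restrict \eqref{eq:block} to the level $s_q$. By Lemma~\ref{lem:blocks}(2),
\[
\beta^{(7q)}(x_q)|_{s_q}\longrightarrow(Q'|_0)^{-1}\circ Q|_0=\Id\quad\text{in }\Diff r(\Sigma).
\]
This contradicts Lemma~\ref{lem:blocks}(3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main-1} and~\ref{thm:main-2}]
Take $m=2$ and $r=0$ for the first theorem, and $m=r$ for the second, so that \eqref{eq:rm} holds. The periodic data agree by Proposition~\ref{pro:periodic}. Lemma~\ref{lem:regularity} gives the regularity of the cocycles and their convergence as $r\to\infty$. In the second theorem it also gives $\rho(\alpha_\xi)^{cr}\lambda\leq e^{cC}\lambda$, which is less than $1$ for $c<C^{-1}\log(1/\lambda)$.

Suppose $P\colon M\to\Diff r(N)$ is a $\mu$-measurable transfer map between $\alpha_\xi$ and $\alpha_{\xi'}$, where $\xi\neq\xi'$ and $\mu$ is non-atomic. Almost every $x$ is non-periodic and satisfies \eqref{eq:cohom} along its whole orbit. For such $x$, the maps $P_k=P(f^kx)$ are given by \eqref{eq:Pk}.

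Since $\Diff r(N)$ is Polish, there is a compact set $\cK$ with $\mu(P^{-1}\cK)>1/2$. By Birkhoff's theorem, the density of $\{k\geq0:P(f^kx)\in\cK\}$ exists almost everywhere and has integral $\mu(P^{-1}\cK)$. So it exceeds $1/2$ on a set of positive measure, which contradicts Proposition~\ref{pro:escape}.
\end{proof}

\begin{remark}
\label{rem:volume}
For $m=2$, the flows $D$ and $V$ are one-parameter subgroups of $\mathrm{PSL}_2(\R)$, and the computations of Section~\ref{sec:cocycles} take place in that group. So we may replace $S$ by the closed $3$-manifold $S'=\mathrm{PSL}_2(\R)/\Gamma$, where $\Gamma$ is the $(2,3,7)$ triangle group, and take $E=\R$ and $N=\T^2\times S'$. Lemma~\ref{lem:blocks}(3) still holds because $V^1$ acts nontrivially on $S'$. In Lemma~\ref{lem:levels} the terms involving $Z$ disappear, because $H^1(S';\Z)=0$. The maps \eqref{eq:def} preserve the product of Lebesgue and Haar measures. Thus, on this manifold, Theorem~\ref{thm:main-1} holds with volume preserving cocycles.
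\end{remark}

\section{Constructing an Affine Example}
\label{sec:affine}

\begin{proof}[Proof of Theorem~\ref{thm:main-3}]
The matrix $F$ is symmetric, has eigenvalues $2\pm\sqrt5$, and satisfies
\[
F-F^{-1}=4I,\qquad F\equiv I\pmod2.
\]
For the flat metric we have $\rho(\alpha)=\rho(\beta)=2+\sqrt5=1/\lambda$, so both cocycles are $t$-dominated for $t<1$.

We have $\alpha^{(n)}(x)(w)=F^{-n}w+B_nx$, where $B_0=0$ and $B_{n+1}=F^{-1}B_n+2F^n$. By induction,
\[
B_n=\frac{F^n-F^{-n}}2=\frac{I+F^{-n}}2\,(F^n-I).
\]
The matrix $(I+F^{-n})/2$ has integer entries. So $B_np=0$ in $\T^2$ whenever $F^np=p$, which is \eqref{eq:POC}.

Suppose $P\colon\T^2\to\Homeo(\T^2)$ is a continuous transfer map. Since $\beta$ fixes $0$, the continuous map $h(x)=P(x)(0)$ satisfies $h(Fx)=F^{-1}h(x)+2x$. Its action on homology is an integer matrix $H$ with $HF=F^{-1}H+2I$. Then $H'=H-I/2$ satisfies $H'F=F^{-1}H'$. The eigenvalues of $F^{-1}$ are $-2\pm\sqrt5$, and neither is an eigenvalue of $F$. Hence $H'=0$ and $H=I/2$, which is not an integer matrix.
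\end{proof}

\end{document}
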